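\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{fact}{Fact}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}
\newcommand{\row}{\operatorname{row}}
\newcommand{\conv}{\operatorname{conv}}
\journal{arXiv}
\begin{document}
\begin{frontmatter}
\title{The Height Needed to Draw Planar Graphs without Blowing up the Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Given a planar straight line drawing of an $n$-vertex graph on $h$ rows, where $h\ge 3$ is fixed, we construct a straight line grid drawing of polynomial width and height $O(n^{1-1/k}/(\log n)^{(k-1)/2})$, where $k=\lfloor (h-1)/2\rfloor$. For every $h$, this height is worst case optimal up to a constant factor, even for graphs of treewidth three. More generally, we determine the worst case height for the whole range of widths from polynomial to exponential. This answers a question of Biedl \cite{Biedl2013}, who asked whether the width can be made polynomial while the height stays asymptotically the same. It can for all graphs drawable on four rows, but it cannot for five rows, and graphs drawable on $O(1/\varepsilon)$ rows can need height $\Omega(n^{1-\varepsilon})$.
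\end{abstract}
\begin{keyword}
Planar Graph\sep Straight Line Drawing\sep Height\sep Polynomial Width
\end{keyword}
\end{frontmatter}

\section{Introduction}
An \textit{$h$-row drawing} of a graph is a planar straight line drawing in which all vertices have $y$-coordinates in $\{1,\ldots,h\}$. If all $x$-coordinates also lie in $\{1,\ldots,W\}$, it is a \textit{grid drawing} of height $h$ and width $W$. Every $h$-row drawing can be perturbed and stretched horizontally into a grid drawing of height $h$, but this gives no control over the width. Every planar graph on $n$ vertices has a grid drawing whose height and width are $O(n)$ \cite{FPP1990,Schnyder1990}. Many graphs need far fewer rows, and drawing them on nearly as few rows as possible is a basic problem in graph drawing.

For outerplanar graphs, the results of Biedl \cite{Biedl2012} and of Babu et al.\ \cite{Babu2014} together give a constant factor approximation of the minimum height. The algorithm first computes a flat visibility representation, in which vertices are horizontal segments, and then straightens it. Such representations, and drawings with $y$-monotone edges in general, can be straightened without changing any $y$-coordinate \cite{Biedl2013,EFLN2006,PachToth2004}. However, the width can then be forced to be exponential \cite{LinEades2003}. Biedl \cite{Biedl2014} even found a graph of minimum height four, all of whose grid drawings of height four have exponential width. This leaves open the possibility that a few more rows repair the width. Biedl \cite[Section 7]{Biedl2013} asked whether polynomial width can always be achieved if the $y$-coordinates may change, as long as the height stays asymptotically the same. The answer is positive for trees \cite{Batzill2016}, and Biedl and Sheth \cite{BiedlSheth2020} posed the question again for Halin graphs. For general graphs drawable on a constant number of rows, we know of no earlier superconstant lower bound or sublinear upper bound on the height needed at polynomial width.

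We answer Biedl's question by finding this height up to a constant factor. For a positive integer $L$, which will measure the logarithm of the permitted width, define
\[
F_k(x)=\max_{1\le i\le k}\ \frac{x^{1-1/i}}{L^{(i-1)/2}} .
\]
\begin{theorem}\label{main}
Fix $h\ge 3$ and put $k=\lfloor (h-1)/2\rfloor$. Let $n\ge 2$ and $L\ge \ln n$ be integers.
\begin{description}
\item[(a)] Every $n$-vertex graph that has an $h$-row drawing has a grid drawing of height $O(F_k(n))$ and width $e^{O(L)}$.
\item[(b)] There is a graph with at most $n$ vertices and treewidth at most three that has an $h$-row drawing, and for which, for every fixed $\gamma\ge1$, all grid drawings of width at most $e^{\gamma L}$ have height $\Omega(F_k(n))$.
\end{description}
The hidden constants depend only on $h$, and in (b) also on $\gamma$.
\end{theorem}
Taking $L=\lceil \ln n\rceil$, the worst case height at polynomial width is
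\[
\Theta\bigl(n^{1-1/k}/(\log n)^{(k-1)/2}\bigr).
\]
This is $\Theta(1)$ for $h\le4$, so a constant number of extra rows does repair Biedl's example. It is $\Theta(\sqrt{n/\log n})$ for $h=5,6$ and $\Theta(n^{2/3}/\log n)$ for $h=7,8$, and the exponent tends to $1$ as $h$ grows. Taking $L$ linear in $n$ shows that, for any constant $c$, a graph drawable on five rows can need width $2^{\Omega(n)}$ on $c$ rows. The lower bound places no restriction on the embedding or on the vertical order of the vertices.

\section{Background}\label{background}
We fix $h$, $k$, $n$ and $L$ as in Theorem \ref{main}, and put $F_0=1$. For $x>0$, we have $F_\kappa(x)\ge1$. Moreover, $F_\kappa(x)$ is non-decreasing in $\kappa$ and in $x$, and $F_\kappa(x)/x$ is non-increasing in $x$.
\begin{lemma}\label{Fineq}
If $\kappa\ge2$ and $g\ge F_\kappa(x)$, then $xF_{\kappa-1}(g)\le Lg^2$.
\end{lemma}
\begin{proof}
Let $1\le i<\kappa$. From $g\ge x^{i/(i+1)}L^{-i/2}$ we get $x\le g^{1+1/i}L^{(i+1)/2}$. Multiplying by $g^{1-1/i}L^{-(i-1)/2}$ gives the result.
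\qed
\end{proof}
A rational number is \textit{short} if its numerator and denominator have absolute value $e^{O(L)}$. Integers bounded by a polynomial in $n$ are short. A bounded number of arithmetic operations on short numbers produces a short number. All our recursions have depth bounded in terms of $h$, so the hidden constant is increased only a bounded number of times.

A \textit{disc} $N$ in a plane triangulation consists of a cycle, called its boundary, together with everything inside the cycle. Its \textit{size} $|N|$ is the number of faces inside. A \textit{chord} of $N$ is a non-boundary edge of $N$ joining two boundary vertices. A chord of a path is an edge joining two non-consecutive vertices of the path. We speak of the \textit{interior} vertices of a disc and the \textit{inner} vertices of a path.

We use three known facts. The first is the usual consequence of adding up the winding numbers of the faces.
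\begin{fact}\label{orientation}
If the boundary of a disc is drawn as a simple polygon and every face as a non-degenerate triangle, all with their original orientations, then the drawing is planar and fills the polygon.
\end{fact}
\begin{fact}[{\cite[Chapter 4]{DETT1999}}]\label{sweep}
Let a disc be oriented acyclically, with a unique source $s$ and a unique sink $t$, both on its boundary. There is a sequence of directed $s$--$t$ paths, from the left boundary path to the right boundary path, in which each path is obtained from the previous one by moving it across one face.
\end{fact}
\begin{fact}[Schnyder \cite{Schnyder1990}]\label{schnyder}
Consider a simple plane triangulation with outer vertices $z_1,z_2,z_3$ and $f$ bounded faces. Each vertex $u$ can be given a triple $(u_1,u_2,u_3)$ of non-negative integers with sum $f$, such that the following hold. The $i$-th entry of $z_i$ is $f$, and interior vertices have positive entries. For each edge $uv$ and each further vertex $w$, there is an $i$ with $w_i>\max(u_i,v_i)$. The triples divided by $f$, used as barycentric coordinates in any triangle, give a planar straight line drawing.
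\end{fact}

Let $s,t$ be points with $y(s)<y(t)$. Consider points that lie strictly on one fixed side of the line $st$, with $y$-coordinates strictly between $y(s)$ and $y(t)$. For two such points, write $u\prec v$ if $u$ is in the interior of the triangle $svt$. If $x(u)$ is the horizontal distance of $u$ from the line $st$, put
\begin{equation}\label{slopes}
\alpha(u)=\frac{x(u)}{y(u)-y(s)},\qquad \beta(u)=\frac{x(u)}{y(t)-y(u)} .
\end{equation}
Then $u\prec v$ if and only if $\alpha(u)<\alpha(v)$ and $\beta(u)<\beta(v)$.

\section{An overview of our method}
Suppose that $v_1\prec v_2\prec\cdots$ are common neighbors of $s$ and $t$. The ratio $\beta/\alpha$ depends only on the $y$-coordinate. Hence every step up or down along the sequence multiplies $\alpha$ or $\beta$ by a definite factor, and the width is exponential in the total vertical movement divided by $y(t)-y(s)$. A subgraph lying between $v_i$ and $v_{i+1}$ can be drawn with no vertical movement if $y(t)-y(s)$ is large compared to its size. Otherwise, it may force $v_i$ and $v_{i+1}$ apart for the same reason, one level deeper. The function $F_k$ results from balancing these two options.

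The proof of Theorem \ref{main}(a) has three stages.

(1) We triangulate the given drawing and decompose it recursively. Each part is cut into strips by disjoint monotone paths between its two extreme vertices. Runs of small strips are set aside, and the other strips are split further.

(2) We choose $y$-coordinates by a longest path computation. We show that the vertical movement within a part is caused only by parts that spanned at least two fewer rows in the given drawing.

(3) We choose the $x$-coordinates, going from larger parts to smaller ones. Each run is drawn around an almost horizontal path, using the lemmas of Section \ref{filling}.

Theorem \ref{main}(b) is proved in Section \ref{lower}, which can be read independently of these stages.

\section{Stage 1: Decompose the graph into cells}\label{stage1}
Take an $h$-row drawing of an $n$-vertex graph $G$. Add a vertex $s^*$ on row $0$ and a vertex $t^*$ on row $h+1$, both far to the left. Add a vertex $v^*$ on row $1$, so far to the right that the triangle $s^*v^*t^*$ has the drawing in its interior. Add straight edges to obtain a triangulation $T$ of this triangle. It has $2n+1$ bounded faces. We write $\row(v)$ for the row of $v$ in this drawing, and reserve $x(v)$ and $y(v)$ for the new drawing.

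Direct the non-horizontal edges of $T$ upwards. Number the vertices of each row from left to right, and direct each horizontal edge from its odd end to its even end. This orientation is acyclic, and a directed path has at most two vertices on each row. So every directed path has at most
\[q=2h+2\]
vertices.

A \textit{region} is a disc of $T$ bounded by two directed paths, its left and right \textit{borders}, from a vertex $s$ to a vertex $t$. We call $s$ and $t$ its \textit{poles}. For a region $X$, let $\sigma(X)=\row(t)-\row(s)$, and let $\lambda(X)$ be the number of edges in a longest directed path of $X$.
\begin{property}\label{regions}
Let $X$ be a region with poles $s,t$.
\begin{enumerate}
\item Each interior vertex of $X$ lies on a row strictly between those of $s$ and $t$. It has a neighbor on a higher row and a neighbor on a lower row.
\item Each vertex of $X$ lies on a directed $s$--$t$ path in $X$. Hence $\lambda(Y)<\lambda(X)$ for each region $Y\subseteq X$ that misses $s$ or $t$.
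\item A chord of $X$ splits $X$ into two regions.
\end{enumerate}
\end{property}
\begin{proof}
The boundary polygon lies in the horizontal band between $s$ and $t$, and all face angles are smaller than $\pi$. This gives the first part. It follows that $s$ is the only source and $t$ the only sink of $X$, which gives the second. For the third, a chord either shortcuts a border, in the direction of that border, or leads from one border to the other. In both cases each new boundary consists of two directed paths.
\qed
\end{proof}

\subsection{Cutting a region into strips}
\begin{lemma}\label{strips}
Let $X$ be a chordless region with poles $s,t$, which is not a single face. There are internally disjoint directed $s$--$t$ paths $Q_0,\ldots,Q_r$ in $X$, in left to right order, with the following properties.
\begin{description}
\item[(i)] $Q_0$ and $Q_r$ are the borders, and no $Q_j$ has a chord in $X$ other than $st$.
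\item[(ii)] Let the \textit{strip} $S_j$ be the region between $Q_{j-1}$ and $Q_j$. Either $S_j$ is a single face containing the edge $st$, or it contains a chordless directed path $C_j$ that joins an inner vertex of $Q_{j-1}$ and an inner vertex of $Q_j$, in one of the two directions, and has no other vertex on these paths.
\end{description}
\end{lemma}
\begin{proof}
Among the families of internally disjoint directed $s$--$t$ paths that contain both borders, take one with the most paths and, subject to this, the fewest edges. Part (i) follows, since $X$ is chordless and any other path could be shortcut along a chord.

Suppose that $st$ is an edge of $X$. Then it is a border, say $Q_0$. Let $svt$ be the face of $X$ at this edge. Since $X$ is chordless and is not a single face, $v$ is an interior vertex. By maximality, $v$ lies on some $Q_j$, and by (i) this path is $svt$. Thus $S_1$ is this face.

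In any other strip $S_j$, every directed $s$--$t$ path has an inner vertex. By maximality, it contains an inner vertex of $Q_{j-1}$ or of $Q_j$. So the sequence given by Fact \ref{sweep} has two consecutive paths such that the first contains an inner vertex of $Q_{j-1}$ and the second contains an inner vertex of $Q_j$. Since faces are triangles, one of the two paths contains all the vertices of the other. Hence some directed path in $S_j$ joins inner vertices of $Q_{j-1}$ and $Q_j$. Take a shortest such path as $C_j$.
\qed
\end{proof}
The path $C_j$ cuts $S_j$ into two regions, one missing $s$ and the other missing $t$.

\subsection{Runs of small strips}
Call a region \textit{proper} if it contains neither $s^*$ nor $t^*$. For a proper region $X$, we have $\sigma(X)\le h-1$. Define
\[
\kappa(X)=\max\{1,\lfloor\sigma(X)/2\rfloor\}\le k,\qquad g(X)=\lceil F_{\kappa(X)}(|X|)\rceil .
\]
\begin{definition}[Run]
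Let $X$ be a proper region, decomposed as in Lemma \ref{strips}. A strip $S_j$ is \textit{small} if $|S_j|\le g(X)$ or $\kappa(X)=1$, and \textit{large} otherwise. It is a \textit{middle} strip if $q<j\le r-q$. A \textit{run} is the union of a maximal sequence $S_{a+1},\ldots,S_b$ of consecutive small middle strips, provided that $b-a\ge3$. The paths $Q_j$ with $a<j<b$ are said to be \textit{hidden}.
\end{definition}
Consider such a run. The inner vertices of $Q_a,\ldots,Q_b$ and the vertices of $C_{a+1},\ldots,C_b$ induce a connected subgraph of it. In this subgraph, take a shortest path from the set of inner vertices of $Q_a$ to the set of inner vertices of $Q_b$. Its inner vertices $m_1,\ldots,m_p$ form the \textit{spine} of the run. The spine meets every hidden path of the run, so $p\ge2$.

Let $a^-$ and $a^+$ be the first and last inner vertices of $Q_a$ adjacent to $m_1$. Define $b^-$ and $b^+$ on $Q_b$ in the same way, using $m_p$. The run splits into the following discs.
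\begin{itemize}
\item The \textit{upper half} is bounded by the path $a^+,m_1,\ldots,m_p,b^+$ and the parts of $Q_a$ and $Q_b$ from $a^+$ and $b^+$ to $t$.
\item The \textit{lower half} is bounded by the path $a^-,m_1,\ldots,m_p,b^-$ and the parts of $Q_a$ and $Q_b$ from $s$ to $a^-$ and $b^-$.
\item If $a^-\ne a^+$, the path $a^-m_1a^+$ and the part of $Q_a$ between its ends bound the \textit{left cap}. The \textit{right cap} is defined similarly.
\end{itemize}
A cap is bounded by a directed path and one further vertex, so it is a region. It lies in $S_{a+1}$ or $S_b$ and misses $s$ and $t$. The choice of a shortest path and Lemma \ref{strips}(i) give the following.
\begin{property}\label{halfchords}
Every chord of the upper half joins $t$ to the spine, and every chord of the lower half joins $s$ to the spine.
\end{property}

\subsection{The tree of cells}
We define a rooted tree of chordless regions, called \textit{cells}. The root is $T$. A cell that is a single face has no children. For any other cell $X$, apply Lemma \ref{strips}. Runs are formed only if $X$ is proper. Cut along $C_j$ every strip $S_j$ that is neither part of a run nor the face at the edge $st$. Take the resulting regions and the caps of all runs, and split them along all their chords. The regions so obtained are the children of $X$.

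Each child lies in a single strip of $X$ and has a smaller value of $\lambda$. So the tree has depth less than $q$. If two cells share a face, one is a descendant of the other.

\section{Stage 2: Choose the $y$-coordinates}\label{stage2}
Let $K$ be a multiple of $8q$ that is sufficiently large in terms of $h$. For a proper cell $X$, put
\[D(X)=K^{\lambda(X)}g(X).\]
If $Y\ne X$ is a descendant of $X$, then $Y$ is proper and $D(Y)\le D(X)/K$.

A proper cell $X$ \textit{marks} the inner vertices of every non-hidden path $Q_j$ with $q\le j\le r-q$, and the two ends $m_1,m_p$ of each of its spines. These vertices are interior to $X$, but not interior to any child of $X$. For every vertex $v$ marked by $X$, add two \textit{virtual arcs of $X$}, from $s$ to $v$ and from $v$ to $t$, each of length $D(X)$. The edges of $T$ get length $1$.

A virtual arc can be replaced by a directed path of $T$. So the enlarged digraph is acyclic, and its directed paths have at most $q$ vertices. Let $y(v)$ be the largest length of a directed path from $s^*$ to $v$ in this digraph. Then $y$ strictly increases along every edge of $T$, and
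\begin{equation}\label{height}
0\le y(v)\le qK^q\lceil F_k(2n+1)\rceil=O(F_k(n)).
\end{equation}

Within a cell $X$, give \textit{position} $j$ to the inner vertices of $Q_j$, and position $j-\frac12$ to the interior vertices of $S_j$.
\begin{property}\label{local}
Let $X$ be a proper cell.
\begin{enumerate}
\item An arc with an end in the interior of $X$ is an edge of $X$, a virtual arc of $X$, or a virtual arc of a descendant $Y\neq X$. In the first and third cases, its ends lie in a common strip of $X$ and its length is at most $D(X)/K$.
\item Follow a directed path, forwards or backwards, from a vertex $v$ marked by $X$. Until the path reaches a pole of $X$, its vertices are interior to $X$, and their positions differ from that of $v$ by at most $q-1$.
\end{enumerate}
\end{property}
\begin{proof}
A cell containing an interior vertex of $X$ shares a face with $X$. The poles and marked vertices of an ancestor $Y\ne X$ are not interior to $X$. This gives the first part. Consequently, each step from an interior vertex to a vertex other than a pole changes the position by at most $1$. The path starts at a position in $[q,r-q]$ and takes at most $q-1$ steps. So its positions stay in $[1,r-1]$, where all vertices are interior.
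\qed
\end{proof}
The next lemma bounds the vertical movement within a cell.
\begin{lemma}\label{levels}
Let $X$ be a proper cell with poles $s,t$. Put $D=D(X)$ and $\mu=y(s)+D$. Every vertex $v$ marked by $X$ satisfies $\mu\le y(v)\le\mu+qD/K$ and $y(v)\le y(t)-D$. Moreover,
\[\sum_{v\text{ marked by }X}(y(v)-\mu)=O(LD).\]
\end{lemma}
\begin{proof}
Write $\kappa,g,\lambda$ for the parameters of $X$. The virtual arcs of $X$ give $\mu\le y(v)\le y(t)-D$.

Take a longest path from $s^*$ to $v$. By Property \ref{local}, it passes through $s$, and all its later vertices are interior to $X$. Let $u$ be the first of these that is marked by $X$. The part from $s$ to $u$ is either a virtual arc of $X$ or has length at most $qD/K\le D$. As $y(u)\ge\mu$, we get $y(u)=\mu$. So $y(v)-\mu$ is the length of the part from $u$ to $v$. This part uses no virtual arc of $X$, and its length is at most $qD/K$.

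Suppose that this part uses a virtual arc of a descendant $Y$. Then it contains a vertex marked by $Y$. Neither $u$ nor $v$ is interior to $Y$, so by Property \ref{local}, applied to $Y$, it contains both poles of $Y$. These poles are therefore interior to $X$. Since $Y$ itself has an interior vertex, Property \ref{regions} gives $2\le\sigma(Y)\le\sigma(X)-2$. Hence $\kappa(Y)\le\kappa-1$. Also, $Y$ lies in a strip whose index is within $q$ of the position of $v$. If $S(v)$ is a largest strip with such an index, we conclude that
\begin{equation}\label{deviation}
y(v)-\mu\le 2qK^{\lambda-1}F_{\kappa-1}(|S(v)|).
\end{equation}

By the definition of a run, the position of every marked vertex is within $2$ of the index of a strip that is large or is not a middle strip. So if $S(v)$ is small, the position of $v$ is within $2$ of $q$ or of $r-q$. Each position carries at most $q$ marked vertices. Hence such vertices contribute $O(D)$ to the sum.

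Large strips exist only if $\kappa\ge2$. Each of them equals $S(v)$ for $O(1)$ marked vertices $v$. By Lemma \ref{Fineq},
\[
\sum_{S\text{ large}}F_{\kappa-1}(|S|)\le\sum_{S\text{ large}}|S|\,\frac{F_{\kappa-1}(g)}{g}\le|X|\,\frac{F_{\kappa-1}(g)}{g}\le Lg .
\]
By (\ref{deviation}), the remaining marked vertices contribute $O(K^{\lambda}Lg)=O(LD)$.
\qed
\end{proof}

\section{Filling a polygon without blowing up the width}\label{filling}
The two lemmas of this section will be used to draw the halves of a run. They choose new $y$-coordinates for the interior vertices and ignore the edge directions. Chambers et al.\ \cite{CEGL2012} showed how to draw a graph inside a prescribed convex polygon with polynomial resolution. We need polygons that may be non-convex, and we can afford only linearly many rows.

A \textit{frame} of a disc $N$ is a drawing of its boundary as a simple polygon $\Pi$, with the original orientation and integer $y$-coordinates, such that the open segment between the ends of each chord lies in the interior of $\Pi$. Angles equal to $\pi$ are allowed. A \textit{filling} of the frame places the interior vertices, at integer $y$-coordinates, so that all faces are non-degenerate and keep their orientations. By Fact \ref{orientation}, a filling is a planar drawing. A frame or filling is short if its coordinates are short.

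The \textit{kernel} of $\Pi$ is the intersection of the closed half-planes on the inner sides of its edges. An interior point of the kernel sees the whole boundary through the interior of $\Pi$.
\begin{definition}[Free vertex]
Let $0<\theta\le1$. A boundary vertex $c$ is \textit{$(\theta,R)$-free} if, for every other boundary vertex $z$, we have $|y(c)-y(z)|\ge R$, and both $c$ and $(1-\theta)c+\theta z$ lie in the kernel.
\end{definition}
For a free vertex $c$, the kernel contains the convex set
\[\Pi_\theta=c+\theta(\conv\Pi-c).\]
So $\Pi$ is star-shaped from $c$, its angle at $c$ is at most $\pi$, and it coincides with $\Pi_\theta$ near $c$. If a boundary vertex $z$ is not collinear with a boundary edge at $c$, the points of the open segment $cz$ near $c$ are interior to $\Pi_\theta$. This gives the following.
\begin{property}\label{visible}
If $c$ is free and the boundary vertex $z$ is not collinear with a boundary edge at $c$, then the open segment $cz$ lies in the interior of $\Pi$.
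\end{property}

\begin{lemma}\label{fill}
For all $\nu\ge3$ and rational $\theta\in(0,1]$, there is a constant $A=A(\nu,\theta)$ with the following property. Let $N$ be a disc with at most $\nu$ boundary vertices and at most $g$ faces, and let a short frame of $N$ be given. Suppose that some boundary vertex is $(\theta,Ag)$-free, and that every chord has a $(\theta,Ag)$-free end. Then the frame has a short filling.
\end{lemma}
\begin{proof}
We use induction on $\nu$, and take $A$ non-decreasing in $\nu$. For $\nu=3$, the argument below does not invoke the induction hypothesis.

Suppose that $N$ has a chord $cz$ with $c$ free. It splits $N$ into two discs with shorter boundaries. Since $\Pi$ is star-shaped from $c$ with angle at most $\pi$ there, each of the two polygons lies on one side of the line $cz$. So free vertices remain free in the parts containing them. Both parts contain $c$, and we fill them by induction.

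Now assume that $N$ is chordless and is not a single face. Let $c$ be free, let $c'$ follow $c$ counterclockwise on the boundary, and let $\ell$ be the line $cc'$. The polygon lies on one side of $\ell$ and is star-shaped from $c$, so the boundary vertices on $\ell$ form a path. Split the boundary into three non-empty paths. The path $I_1$ consists of the vertices on $\ell$ up to $c$, the path $I_2$ of those on $\ell$ from $c'$ onwards, and $I_3$ of those not on $\ell$.

\textit{Reducing the boundary to a triangle.} Suppose that an interior vertex $u$ has at least two neighbors on some $I_i$. Its edges to the first and last such neighbors bound, together with a subpath of $I_i$, a disc that we call a \textit{pocket} at $u$. Two pockets are nested or share no face. Delete everything strictly inside the maximal pockets, contract each $I_i$ to a vertex $z_i$, and merge the two parallel edges left by each maximal pocket.

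Since $N$ is chordless, every face with two vertices on the same $I_i$ lies in a pocket. All edges from an interior vertex to $I_i$ have been reduced to at most one. So the result is a simple triangulation $N'$ with outer face $z_1z_2z_3$. Its $f\le g$ bounded faces correspond to the faces of $N$ outside the pockets.

\textit{Choosing a thin triangle.} Let $A'=A(\nu-1,\theta/2)$, or $A'=0$ if $\nu=3$. The part of the edge $cc'$ in $\Pi_{\theta/2}$ has vertical extent at least $\theta Ag/2$. If $A$ is large enough in terms of $\nu$, $\theta$ and $A'$, there is an integer $y_0$ such that $[y_0-f,y_0+f]$ lies strictly within this vertical range and has distance at least $A'g$ from the $y$-coordinate of every boundary vertex.

Let $p_1,p_2$ be the points of $cc'$ with $y$-coordinates $y_0\pm f$, with $p_1$ closer to $c$. Let $p_3$ be the point with $y$-coordinate $y_0$ at horizontal distance $\varepsilon$ from $\ell$, on the inner side. Use barycentric coordinates with respect to $p_1p_2p_3$. Let $O_i$ be the convex cone in which both coordinates other than the $i$-th are non-positive. Then $I_1\subseteq O_1$ and $I_2\subseteq O_2$. A vertex $z$ of $I_3$ at horizontal distance $d$ from $\ell$ lies in $O_3$ as soon as $d/\varepsilon\ge1+|y(z)-y_0|/f$. So we can choose a short $\varepsilon>0$ with $I_3\subseteq O_3$ and $p_3\in\Pi_{\theta/2}$.

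\textit{The faces outside the pockets.} Place the interior vertices of $N'$ in the triangle $p_1p_2p_3$ using Fact \ref{schnyder}. Their coordinates are short, and their $y$-coordinates $y_0\pm(u_2-u_1)$ are integers. They lie in the interior of the kernel. Therefore faces with three interior vertices, and faces with one interior vertex and a boundary edge, are correctly oriented.

Any other face outside the pockets has two interior vertices $u,v$ and one boundary vertex $z$, say on $I_1$. Apply Fact \ref{schnyder} to the edge $vz_1$ and the vertex $u$, and to the edge $uz_1$ and the vertex $v$. It shows that $u_2-v_2$ and $u_3-v_3$ have opposite signs. Thus, at every point of the line $uv$, the second or the third coordinate is positive. The line misses $O_1$, so $z$ and $p_1$ lie strictly on the same side of it. This face is therefore also correctly oriented.

\textit{The pockets.} Consider a maximal pocket at $u$ along $I_i$. The vertex $u$ is interior to the kernel, and all chords of the pocket end at $u$. So the pocket has received a short frame, with at most $\nu-1$ vertices. Its angle at $u$ is less than $\pi$, because $I_i$ lies in the convex set $O_i$, which misses $u$.

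Let $z$ be any boundary vertex of the pocket. Since $u\in\Pi_{\theta/2}$, the point $(1-\theta/2)u+(\theta/2)z$ lies in $\Pi_\theta$, and hence in the kernel of $\Pi$. It also lies in the angle at $u$. So it lies in the kernel of the pocket, and $u$ is $(\theta/2,A'g)$-free there. We fill the pocket by induction.
\qed
\end{proof}
For discs of a special form, one row is enough, whatever their size.
\begin{lemma}\label{fan}
Let $N$ be a chordless disc of $T$ with a short frame. Suppose that its interior vertices lie on a common row of $T$ and are all adjacent to a boundary vertex $t$. Suppose also that the interior of the kernel contains a short point $w$, whose $y$-coordinate is an integer that strictly separates $t$ from the other boundary vertices. Then the frame has a short filling.
\end{lemma}
\begin{proof}
As $N$ is chordless, its interior vertices form a path in their order around $t$. There are no other edges among them, because they lie on one row. Place them in this order on a horizontal segment through $w$ in the interior of the kernel, with a common short spacing. Choose the direction of the segment so that the faces formed by $t$ and an edge of the path are correctly oriented. The other face at such an edge has its third vertex on the opposite side of the segment, so it is correctly oriented too. Every remaining face containing an interior vertex consists of a boundary edge and an interior point of the kernel.
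\qed
\end{proof}

\section{Stage 3: Choose the $x$-coordinates}\label{stage3}
Call a frame of a cell \textit{standard} if it is convex and short, and uses the $y$-coordinates of Stage 2. Most of this section proves the following lemma.
\begin{lemma}\label{cells}
Every standard frame of a proper cell has a short filling.
\end{lemma}
We use induction on $\lambda$. Let $X$ be a proper cell that is not a single face, with $s,t,D,\mu$ as in Lemma \ref{levels}. After a horizontal shear, we may assume that $x(s)=x(t)=0$. At least one border does not lie on the segment $st$. By symmetry, assume that $Q_r$ is such a border. By convexity, all its inner vertices have $x>0$.

\subsection{Placing the paths and the spines}
For each spine, reset $y(m_i)=\mu$ for $1<i<p$. These vertices belong to no child of $X$. The \textit{stations} of $X$ are the following sets, listed from left to right: the set of inner vertices of each non-hidden $Q_j$ with $0<j<r$, and the singleton of each spine vertex. A station is \textit{low} if it is a spine vertex or consists of marked vertices. At most $2q$ stations are not low. By Lemma \ref{levels}, the vertices of low stations satisfy
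\begin{equation}\label{lowrange}
\mu\le y\le\mu+qD/K\le\mu+D/8 .
\end{equation}

Put $E=y(t)-y(s)$. We give each station an integer $\xi$, starting with $\xi=K$. If a station $Z$ has the number $\xi$, the next station $Z'$ gets
\[
\xi'=\begin{cases}
\lfloor\xi(1+20\delta/D)\rfloor+1 & \text{if $Z$ and $Z'$ are low, where $\delta=\max_{v\in Z\cup Z'}(y(v)-\mu)$,}\\
E^2\xi+1 & \text{otherwise.}
\end{cases}
\]
The second rule is used $O(1)$ times, and $E=O(n)$. By Lemma \ref{levels}, the values of $\delta$ in the first rule add up to $O(LD)$. So every number $\xi$ is at most $n^{O(1)}e^{O(L)}$, and is short. Choose a short $\varepsilon>0$ such that $E\varepsilon\xi<x(v)$ for all these numbers $\xi$ and all inner vertices $v$ of $Q_r$.

A spine vertex with number $\xi$ gets $x=\varepsilon\xi$. For a station on $Q_j$, we first choose a \textit{tip}. If a run starts at $Q_j$, the tip is the vertex $a^-$ of that run. Otherwise, it is the end of $C_{j+1}$ on $Q_j$. The tip gets $x=\varepsilon\xi$. The other inner vertices of $Q_j$ are placed, at their $y$-coordinates, on the segments from the tip to $s$ and to $t$.
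\begin{property}\label{stations}
Let $z$ and $z'$ belong to consecutive stations $Z$ and $Z'$, in this order.
\begin{enumerate}
\item We have $z\prec z'$. This also holds if $z$ is in the last station and $z'$ is an inner vertex of $Q_r$.
\item If $Z$ and $Z'$ are low, then $x(z)<x(z')$, and the line $zz'$ satisfies $|y-\mu|<D/4$ for $0\le x\le2x(z)$.
\end{enumerate}
\end{property}
\begin{proof}
We always have $0<x(z)\le\varepsilon\xi$. Suppose that both stations are low. A marked tip has vertical distance at least $D$ from both poles. Hence
\[
x(z')\ge\varepsilon\xi'(1-\delta/D)>\varepsilon\xi(1+20\delta/D)(1-\delta/D)\ge x(z)(1+9\delta/D).
\]
Since $|y(z)-y(z')|\le\delta$, the line $zz'$ has slope at most $D/(9x(z))$ in absolute value. Together with (\ref{lowrange}) and $\frac18+\frac19<\frac14$, this proves the second part. In particular, $z$ lies strictly between $z'$ and a point of the open segment $st$, so $z\prec z'$.

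In all other cases, $x(z')>Ex(z)$. For a station $Z'$ this follows from $x(z')\ge\varepsilon\xi'/E$, and for $Q_r$ from the choice of $\varepsilon$. The denominators in (\ref{slopes}) lie between $1$ and $E$, so again $z\prec z'$.
\qed
\end{proof}

\subsection{Drawing the children}
Let $S_j$ be a strip that was cut along $C_j$. Place the inner vertices of $C_j$ on the segment between its ends, at their $y$-coordinates. This is possible since $y$ is strictly monotone along $C_j$.

If $j=1$, the strip is drawn as a convex polygon, and the segment cuts it into two convex polygons. If $j>1$, the ends of $C_j$ are the tip $v$ of $Q_{j-1}$ and an inner vertex $w$ of $Q_j$, and $v\prec w$. So the three angles at $v$ formed by the segments to $s$, $w$ and $t$ are less than $\pi$. These segments cut the convex polygon bounded by $Q_j$ and the segment $st$ into three convex polygons. Two of them are the two parts of $S_j$.

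A left cap is drawn as a triangle, since $a^-$ is the tip of $Q_a$ and $a^-\prec m_1$. A right cap is the intersection of the triangle bounded by $Q_b$ and $st$ with the angle $b^-m_pb^+$. The point $m_p$ is interior to that triangle, and the angle is less than $\pi$, as both $b^-$ and $b^+$ lie to the right of $m_p$. So this cap is also convex.

Each side of these convex polygons is a single edge, or a subpath of some $Q_i$ or $C_i$. None of them contains both $s$ and $t$. By Lemma \ref{strips}, no chord has both ends on one side. Splitting along the chords therefore gives a standard frame to every child of $X$. We fill these frames by induction. If $st$ is an edge of $X$, the face $S_1$ is already drawn correctly.

\subsection{Drawing the halves of a run}
Consider the upper half of a run. Call the edges of the path $a^+,m_1,\ldots,m_p,b^+$ its \textit{base edges}. By Property \ref{stations}, $\beta$ strictly increases along this path. The part of $Q_a$ from $a^+$ to $t$ is straight. Along $Q_b$ from $b^+$ towards $t$, the value of $\beta$ increases up to the tip, if the tip is on this part, and is constant afterwards. So the boundary is a correctly oriented simple polygon, star-shaped from $t$. It lies in the triangle bounded by $Q_b$ and $st$.

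\medskip\noindent
Case 1. $\kappa(X)\ge2$.

For $a<j<b$, let $B_j$ be the part of $Q_j$ obtained by walking back from $t$ until the spine is first reached. Cut the upper half along these paths into \textit{pieces}. The lower ends of $B_j$ and $B_{j+1}$ are joined, through $C_{j+1}$ and inner vertices of $Q_j$ and $Q_{j+1}$, by a path with at most $3q$ vertices. Since the spine comes from a shortest path, it has at most $3q$ vertices from one of these ends to the other. The same argument applies to the first and last pieces. Thus each piece has at most $5q$ boundary vertices. Its boundary, and hence the whole piece, lies in at most $6q$ consecutive strips of the run. So its size is at most $6q\,g(X)$.

Draw each $B_j$ as a straight segment. Give its inner vertices new integer $y$-coordinates in $[\mu+D/2,\mu+3D/4]$, increasing towards $t$. Two consecutive paths have fewer than $2q$ inner vertices in total. By using even multiples of $D/(8q)$ as offsets from $\mu$ on one path and odd multiples on the next, we make their $y$-coordinates differ pairwise by at least $D/(8q)$.

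Fix a piece, and let $c$ be either $t$ or an inner vertex of a path $B_j$ on its boundary. We show that $c$ is $(\frac13,D/(8q))$-free. The condition on $y$-coordinates follows from our choice, (\ref{lowrange}) and $y(t)\ge\mu+D$. Let $w=\frac23c+\frac13z$, where $z$ is any boundary vertex of the piece, possibly $c$ itself. Then $y(w)\ge\mu+D/3$.

The boundary vertices of the piece that belong to stations lie in at most $5q$ consecutive low stations. For consecutive low stations, $\xi'/\xi\le1+(20q+1)/K$. Within a low station, $\varepsilon\xi(1-q/K)\le x\le\varepsilon\xi$. So, for large $K$, the $x$-coordinates of these vertices are within a factor $2$ of each other. Moreover, $x(w)$ lies between $0$ and the largest of them. By Property \ref{stations}, $w$ lies above the line of every base edge of the piece. Every other boundary edge lies on $Q_a$, on $Q_b$ or on some $B_j$, and has the whole piece on its inner side. Hence $w$ is in the kernel, and $c$ is free.

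By Property \ref{halfchords}, every chord of the piece has such a vertex $c$ as an end. The chord is not collinear with a boundary edge at $c$, since it would then be a chord of one of $Q_a,\ldots,Q_b$. By Property \ref{visible}, we have a frame. If $K\ge48q^2A(5q,\frac13)$, then $D/(8q)\ge A(5q,\frac13)\cdot6q\,g(X)$, and Lemma \ref{fill} gives a short filling of the piece.

\medskip\noindent
Case 2. $\kappa(X)=1$.

Here $\sigma(X)\le3$. All vertices of the upper half other than $t$ are interior to $X$. Let $u$ be an interior vertex of the upper half. It has a neighbor on a lower row, and that neighbor is interior to $X$. So $\row(u)\ge\row(s)+2$, which forces $\row(u)=\row(t)-1$. Its neighbor on a higher row must then be $t$.

Cut the upper half along its chords, which join $t$ to the spine. Take one of the resulting discs, and let $z$ be its first vertex on the path $a^+,m_1,\ldots,m_p$. Let $w$ be a short point with $y(w)=\mu+D/2$, slightly to the right of the segment $zt$. Then $0<x(w)<x(z)$, so by Property \ref{stations} the point $w$ is strictly above the lines of all base edges of the disc. It is also strictly on the inner side of the other boundary edges, which lie on at most three lines. So Lemma \ref{fan} gives a short filling of the disc.

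\medskip
The lower half is drawn in the same way, with $s$ in place of $t$ and with the new $y$-coordinates reflected about $\mu$. The only estimate that changes is the one for $y(w)$ in Case 1. By (\ref{lowrange}), it becomes $y(w)\le\mu-D/3+D/24<\mu-D/4$, which is again sufficient.

All faces of $X$ are now non-degenerate and correctly oriented, and all coordinates are short. This proves Lemma \ref{cells}.

\subsection{Completing the drawing}
It remains to handle the cells that contain $s^*$ or $t^*$. These two vertices are not in $G$, so we need not draw them as points. We draw each as a horizontal segment, and let its edges end at distinct points of the segment. A cell containing $s^*$ or $t^*$ is then given a convex polygon with a horizontal side in place of each such pole. For the root, use the rectangle $[0,1]\times[0,y(t^*)]$, with $v^*$ on its right side.

Consider such a cell that is not a single face. Draw $Q_1,\ldots,Q_{r-1}$ as straight segments between the poles, with equally spaced ends on each horizontal side. Since at least one pole is a side, these segments cut the polygon into non-degenerate convex polygons. Draw each $C_j$ as a segment, and then draw the chords of the resulting regions, again with equally spaced ends on the horizontal sides. All vertices are placed at their $y$-coordinates from Stage 2. A chord ending at $s^*$ or $t^*$ passes through the interior of its polygon by construction, and any other chord does so by Lemma \ref{strips}. So every child receives a short convex polygon, which is a standard frame if the child is proper. We continue recursively, and apply Lemma \ref{cells} on reaching a proper cell.

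Deleting the added vertices and edges gives a planar straight line drawing of $G$. Its $x$-coordinates are short and lie in $[0,1]$, and its $y$-coordinates are integers in the range (\ref{height}). The squared distance between two vertices, or between a vertex and a non-incident edge, is a positive short number. So there is an integer $W=e^{O(L)}$ such that all these distances exceed $2/W$. Moving each vertex horizontally to a nearest multiple of $1/W$ then preserves planarity. Stretching by $W$ and translating gives a grid drawing of width $e^{O(L)}$ and height $O(F_k(n))$. This proves Theorem \ref{main}(a).

\section{A matching lower bound}\label{lower}
Our construction combines two known effects. Prescribing the vertical order of the vertices can force exponential width \cite{Biedl2014,DTT1992,LinEades2003}; in particular, Biedl \cite{Biedl2013,Biedl2014} obtains exponential width from vertices that alternate between rows. Also, the common neighbors of two vertices give nested triangles, as in the lower bounds based on $K_{2,n}$ \cite{BCL2003,Frati2010}. We use the second effect to force the first, and repeat this recursively.

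\subsection{The gadgets}
Let $c$ be a positive integer. Put $c_j=cL^{j-1}$, $P_0=1$ and $P_j=c_1c_2\cdots c_j$. The gadget $\Gamma_j$ is a plane triangulation with outer triangle $stu_0$, where $st$ is called the \textit{base} and $u_0$ the \textit{apex}. To construct it, first add vertices $u_1,u_2,\ldots,u_{P_j+c_j}$, placing each $u_i$ inside the triangle $stu_{i-1}$ and joining it to $s$, $t$ and $u_{i-1}$. If $j\ge2$, then for each $i$ with $P_j\le i<P_j+c_j$, insert a copy of $\Gamma_{j-1}$ into the face $su_iu_{i+1}$, with base $u_iu_{i+1}$ and apex $s$.

The gadget is a planar $3$-tree. Its number $n_j$ of interior vertices satisfies $n_j\le2P_j+c_jn_{j-1}$, with $n_0=0$. So $n_j\le2jP_j$.

To control the outer face, add a vertex $o$ outside $\Gamma_j$, adjacent to $s,t,u_0$. Let $G_j$ consist of two copies of this triangulation, identified at $o$. It has treewidth three and at most $11jP_j$ vertices.
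\begin{lemma}\label{double}
The graph $G_j$ has a $(2j+1)$-row drawing. Every planar straight line drawing of $G_j$ contains a drawing of $\Gamma_j$ with outer face $stu_0$.
\end{lemma}
\begin{proof}
Suppose that the outer triangle of $\Gamma_j$ is drawn with the ends of the base on rows $-j$ and $j$. Any triangle with this base has interior points on all rows strictly between them. So we can place $u_1,u_2,\ldots$ in turn, with $u_i$ on row $(-1)^i(j-1)$. The base of each copy of $\Gamma_{j-1}$ then has its ends on rows $\pm(j-1)$, and we continue recursively. To draw $G_j$, put $o$ at $(0,0)$, put $s,t,u_0$ at $(2,-j),(2,j),(1,0)$, and draw the second copy as the mirror image of the first.

In any drawing of $G_j$, the convex hull has a corner other than $o$, say in the first copy. The first copy without $o$ is connected, so it lies in a single face of the second copy. This must be the outer face, which is therefore incident with $o$. The faces of a triangulation are the same in every planar drawing. So deleting $o$ from the second copy leaves $\Gamma_j$ with outer face $stu_0$.
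\qed
\end{proof}

\subsection{Bounding the height}
\begin{lemma}\label{force}
Let $\Gamma_j$ be drawn with outer face $stu_0$ on a grid of width $W$ and height $H$, where $\ln(WH)\le\eta L$ and $\eta\ge1$. If the $y$-coordinates of any two of its vertices differ by less than $P_j$, then $|y(t)-y(s)|\ge P_{j-1}/\eta^{j-1}$.
\end{lemma}
\begin{proof}
Assume that $y(s)\le y(t)$, and put $d=y(t)-y(s)$. Each $u_i$ is in the interior of the triangle $stu_{i-1}$. So if $y(u_i)\ge y(t)$, then $y(u_{i-1})>y(u_i)$, and repeating this gives $y(u_0)\ge y(u_i)+i$. Hence $i<P_j$. The same holds if $y(u_i)\le y(s)$. Thus
\[y(s)<y(u_i)<y(t)\quad\text{for all }i\ge P_j .\]
In particular $d\ge2$, which proves the lemma for $j=1$.

Let $j\ge2$. We may assume that $d<P_{j-1}$. Each inserted copy of $\Gamma_{j-1}$ then lies in a triangle $su_iu_{i+1}$ of vertical extent less than $P_{j-1}$. By induction,
\begin{equation}\label{movement1}
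\sum_{i=P_j}^{P_j+c_j-1}|y(u_{i+1})-y(u_i)|\ \ge\ \frac{c_jP_{j-2}}{\eta^{j-2}}\ =\ \frac{LP_{j-1}}{\eta^{j-2}} .
\end{equation}

On the other hand, $u_{i+1}\prec u_i$ for these $i$, so both $\alpha$ and $\beta$ decrease along the sequence. The horizontal distance of each $u_i$ from the line $st$ is a positive multiple of $1/d$ and is at most $W$. So $\alpha$ and $\beta$ lie in $[H^{-2},W]$. The total variation of $\ln(\beta/\alpha)$ along the sequence is therefore at most $2\ln(WH^2)\le4\eta L$. As a function of $y$,
\[\ln\frac{\beta}{\alpha}=\ln\frac{y-y(s)}{y(t)-y}\]
has derivative at least $4/d$. Hence the sum in (\ref{movement1}) is at most $\eta Ld$, and $d\ge P_{j-1}/\eta^{j-1}$.
\qed
\end{proof}

We can now prove Theorem \ref{main}(b). Put $n'=n/(11k)$, so that $F_k(n')\ge F_k(n)/(11k)$. If $F_k(n')=1$, a single vertex is a suitable graph. Otherwise, let $j\ge2$ be an index attaining the maximum in $F_k(n')$. Comparing the terms with indices $j$ and $j-1$ shows that $(n')^{1/j}L^{-(j-1)/2}\ge1$. Let $c$ be the integer part of this number. Then
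\[
P_j=c^jL^{j(j-1)/2}\le n',\qquad P_{j-1}=c^{j-1}L^{(j-1)(j-2)/2}\ge2^{-k}F_k(n').
\]
So $G_j$ has at most $n$ vertices, and it has an $h$-row drawing since $2j+1\le h$.

Consider a grid drawing of $G_j$ of width $W\le e^{\gamma L}$ and height $H$. If $H\ge P_j$, we are done, as $P_j\ge P_{j-1}$. Otherwise $H<n$, and so $\ln(WH)\le(\gamma+1)L$. By Lemmas \ref{double} and \ref{force},
\[H\ge P_{j-1}/(\gamma+1)^{j-1}=\Omega(F_k(n)).\]

\section{Time Complexity}
The proof of Theorem \ref{main}(a) is constructive. Suppose that the $h$-row drawing is given with rational coordinates. The paths of Lemma \ref{strips} can be found by a maximum flow computation, followed by shortcutting along chords. The paths $C_j$ and the spines are shortest paths, and Stage 2 computes longest paths in an acyclic digraph. Fact \ref{schnyder} has a linear time implementation \cite{Schnyder1990}. The cells at any one depth share no face, so there are $O(n)$ cells, and all new coordinates have $O(L)$ bits. Thus, for fixed $h$, the drawing is computed in time polynomial in $L$ and the size of the input.

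\section{Conclusion}
For every fixed $h$, we have determined up to a constant factor the worst case height needed to redraw an $h$-row drawing within width $e^{O(L)}$, for every $L\ge\ln n$. Polynomial width costs only a constant factor in height for $h\le4$, and it can cost a polynomial factor for $h\ge5$. In particular, for any $\varepsilon>0$, no algorithm that outputs drawings of polynomial width can approximate the minimum height of planar graphs within a factor $n^{1-\varepsilon}$, whatever its running time.

The constants in our upper bound, including the degree of the polynomial bounding the width, grow quickly with $h$. We do not know whether the same height can be reached with a degree independent of $h$. Our lower bound uses vertices of large degree, and we leave open whether bounded degree graphs drawable on $h$ rows, with $h$ allowed to grow, have drawings of height $O(h)$ and polynomial width.

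\end{document}
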